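# Inferring sensitivities in polynomial time: the complexity of typing in Fuzz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuzz, the linear type system of Reed and Pierce for differential privacy, certifies Lipschitz constants of higher-order programs. Inferring these constants leads to non-linear constraints over the reals, which have so far been left to general solvers. We determine the complexity of this problem for terms carrying no numerical annotation. If no primitive shrinks distances, typability with finite sensitivity is decidable in polynomial time. A typing within a factor $1+\varepsilon$ of the optimum can then be computed in time polynomial in the size of the term and in $\log(1/\varepsilon)$. For arbitrary primitives the same holds up to a perturbation of the constants below 1. Exact type checking, already at the type $!_2\mathbb R\multimap\mathbb R$, is polynomial time equivalent to the feasibility of geometric programs.

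## 1. Introduction

Many type systems derived from linear logic attach a number, or *grade*, to each assumption. The grade may bound how often a variable is used, how many copies of a circuit are needed, or how strongly a result depends on an input. Programmers cannot be expected to write these numbers on every subterm, so a compiler has to find them.

**Sensitivity types.** A function is *$r$-sensitive* if it multiplies distances by at most $r$. Such a bound tells how much noise makes a query differentially private. In Fuzz [RP10], the type $!_r\sigma$ is $\sigma$ with distances scaled by $r$, and a term of type $!_r\sigma\multimap\tau$ is guaranteed to be $r$-sensitive. The system is the basis of several later ones [GHHNP13, wABG23, SB24].

**Inference.** Grades are added when a variable is shared and multiplied when functions are composed. Unknown grades therefore satisfy polynomial inequalities, which may be cyclic and may involve $\infty$. There are three natural questions about a term.

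1. Does it have a typing with finite sensitivity?
2. What is the best sensitivity that can be derived?
3. Can a prescribed sensitivity be derived?

To our knowledge, no upper bound better than that of the existential theory of the reals was known for these questions, and no numerical obstruction to a fast algorithm had been identified.

We answer all three. Call an instance *expansive* if all coefficients in its side conditions are at least 1. This allows all the connectives of Fuzz, recursion, and every primitive whose sensitivity is at least 1.

For expansive instances, question 1 reduces to a homogeneous linear program (Theorem 4.3). Question 2 can be answered to any accuracy by a second linear program, of size polynomial in the number of digits required (Theorem 5.3). For general instances this algorithm still returns only valid typings, and it succeeds whenever the constants below 1 have some slack. Question 3 is equivalent to exact geometric programming (Theorem 6.2). In particular it is at least as hard as comparing a sum of square roots with an integer.

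The main difficulty in question 2 is that typing constraints usually have no strictly feasible point. Relaxing them would be unsound, and tightening them would reject even the identity function. We show that the solution to question 1 gives a direction in which all the non-linear constraints loosen at once, while the others are preserved.

**Related work.** The closest work is that of D'Antoni, Gaboardi, Gallego Arias, Haeberlen and Pierce [DGGHP13]. They infer sensitivities for Fuzz by passing non-linear constraints to an SMT solver. Ghica and Smith infer integer bounds for hardware synthesis [GS11], and use an SMT solver for grades in an arbitrary semiring [GS14]. For the dependently typed extension DFuzz, type checking is undecidable [AGGH14].

In Section 4 we take the least solution of a Boolean part, solve a homogeneous linear system, and scale its solution. Atassi, Baillot and Terui [ABT07] use this technique for Dual light affine logic, where the constraints are linear from the outset.

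Geometric programs and their logarithmic change of variables are classical [DPZ67]; see [BLNW20, FG23] for the complexity of approximating them. Small polyhedral approximations of convex sets go back to [BN01], and the exponential cone is treated in [YX21]. Our Lemma 5.2 is of this kind and uses the sawtooth expansion of the square function [Yar17].

We rely on two standard algorithms. Most general unifiers can be computed in polynomial time, as directed acyclic graphs [PW78]. For a rational linear program, one can in polynomial time detect infeasibility or unboundedness, or else compute a rational optimal point [Sch86].

## 2. Fuzz and its typing problem

A *grade* is an element of $(0,\infty]$, where $\infty$ is absorbing for sum and product. Types and terms are given by:

$$\sigma,\tau ::= \mathbb R \mid \sigma\multimap\tau \mid \sigma\otimes\tau \mid \sigma\mathbin{\&}\tau \mid \sigma+\tau \mid\ !_r\tau \mid D(\vec\tau;\vec r)$$

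$$\begin{aligned} e ::={}& x \mid k \mid \lambda x.e \mid e\,e \mid \langle e,e\rangle \mid\ !e \mid \mathsf{let}\ !x=e\ \mathsf{in}\ e\\ &\mid \mathsf{let}\ (x,y)=e\ \mathsf{in}\ e \mid \mathsf{case}(e,\ x.e,\ y.e).\end{aligned}$$

Here $k$ ranges over constants. The symbol $D$ ranges over further type constructors, such as databases, distributions $\bigcirc$ and named recursive types. Terms contain neither types nor grades, and we assume that their bound variables are pairwise distinct.

A context is a finite set of declarations $x:_r\tau$ for distinct variables. The context $r\Gamma$ has all its grades multiplied by $r$. The sum $\Gamma+\Delta$ is defined when common variables have the same type; it adds their grades and keeps the other declarations. We write $\Gamma\le\Gamma'$ if $\Gamma'$ is obtained by increasing grades and adding declarations.

The rules below are those of [RP10], with weakening made explicit.

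| Rule | Premises | Conclusion |
|---|---|---|
| Var | | $x:_1\tau\vdash x:\tau$ |
| Const | $\tau$ is an instance of the scheme of $k$ | $\vdash k:\tau$ |
| Weak | $\Gamma\vdash e:\tau$ and $\Gamma\le\Gamma'$ | $\Gamma'\vdash e:\tau$ |
| $\multimap$I | $\Gamma,x:_1\sigma\vdash e:\tau$ | $\Gamma\vdash\lambda x.e:\sigma\multimap\tau$ |
| $\multimap$E | $\Gamma\vdash e_1:\sigma\multimap\tau$ and $\Delta\vdash e_2:\sigma$ | $\Gamma+\Delta\vdash e_1e_2:\tau$ |
| &I | $\Gamma\vdash e_1:\sigma$ and $\Gamma\vdash e_2:\tau$ | $\Gamma\vdash\langle e_1,e_2\rangle:\sigma\mathbin{\&}\tau$ |
| !I | $\Gamma\vdash e:\tau$ | $s\Gamma\vdash\ !e:\ !_s\tau$ |
| !E | $\Gamma\vdash e_1:\ !_s\sigma$ and $\Delta,x:_{rs}\sigma\vdash e_2:\tau$ | $r\Gamma+\Delta\vdash\mathsf{let}\ !x=e_1\ \mathsf{in}\ e_2:\tau$ |
| $\otimes$E | $\Gamma\vdash e_1:\sigma\otimes\sigma'$ and $\Delta,x:_r\sigma,y:_r\sigma'\vdash e_2:\tau$ | $r\Gamma+\Delta\vdash\mathsf{let}\ (x,y)=e_1\ \mathsf{in}\ e_2:\tau$ |
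| +E | $\Gamma\vdash e_1:\sigma+\sigma'$, $\ \Delta,x:_r\sigma\vdash e_2:\tau$ and $\Delta,y:_r\sigma'\vdash e_3:\tau$ | $r\Gamma+\Delta\vdash\mathsf{case}(e_1,x.e_2,y.e_3):\tau$ |

A *scheme* is a type that may contain type variables and has a *parameter* in every grade position. It comes with finitely many *conditions*, each of one of the forms

$$r<\infty,\qquad r=\infty,\qquad c_1m_1+\dots+c_lm_l\le m_0\quad(l\ge1).$$

The *coefficients* $c_j$ are positive rationals in binary. Each $m_j$ is a product of parameters, written out in full, and the empty product is 1. An *instance* of the scheme is obtained by substituting types for the type variables, and grades satisfying the conditions for the parameters.

The other constructs of Fuzz are constants. For example:

- $0:\mathbb R$ and $+:\mathbb R\multimap\mathbb R\multimap\mathbb R$;
- pairing $\alpha\multimap\beta\multimap\alpha\otimes\beta$, and likewise projections, injections, fold and unfold;
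- $\mathsf{return}:\ !_r\alpha\multimap\bigcirc\alpha$ and $\mathsf{bind}:\bigcirc\alpha\multimap(!_r\alpha\multimap\bigcirc\beta)\multimap\bigcirc\beta$, with $r=\infty$;
- $\mathsf{fix}:\ !_r(!_r\alpha\multimap\alpha)\multimap\alpha$, with $r=\infty$;
- a $c$-sensitive primitive $!_r\mathbb R\multimap\mathbb R$, with $c\le r$.

The last scheme describes exactly the types of the wrapper $\lambda z.\,\mathsf{let}\ !x=z\ \mathsf{in}\ k\,(!x)$ around a constant $k$ of type $!_c\mathbb R\multimap\mathbb R$.

**Problem 2.1 (Fuzz typing).** An input $I$ consists of a closed term $e$, the schemes of its constants, and a *target* scheme. Find a *typing* of $I$, that is, a derivation of $\vdash e:\tau$ for an instance $\tau$ of the target.

For optimization we distinguish a parameter $\rho$ of the target, subject to $\rho<\infty$. We let $\mathrm{opt}(I)$ be the infimum of its values over all typings, with $\inf\emptyset=\infty$. The typical target is $!_\rho\sigma\multimap\tau$.

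A coefficient is *contracting* if it is less than 1, and $I$ is *expansive* if it has no contracting coefficient. Note that an upper bound $\rho\le2$ is written $\frac12\rho\le1$, and so is contracting. We write $I^\varepsilon$ for $I$ with every contracting coefficient multiplied by $1+\varepsilon$. Every typing of $I^\varepsilon$ is a typing of $I$, and $I^\varepsilon=I$ when $I$ is expansive.

## 3. Parameterization and constraints generation

We introduce a type variable $\alpha_e$ for each subterm occurrence $e$, and $\alpha_x$ for each bound variable $x$. For each variable $z$ free in $e$ we introduce a parameter $u_{e,z}$, which stands for the grade of $z$ in the judgement for $e$.

In the table below, $r$ and $s$ are fresh for each occurrence. We abbreviate $\alpha_{e_i}$, $u_{e,z}$ and $u_{e_i,z}$ to $\alpha_i$, $u$ and $u_i$. A summand that refers to a variable not free in the relevant subterm is omitted. An inequality with no summand left is dropped.

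| $e$ | Type equations | For each $z$ free in $e$ | For bound variables |
|---|---|---|---|
| $x$ | $\alpha_e=\alpha_x$ | $1\le u$ | |
| $\lambda x.e_1$ | $\alpha_e=\alpha_x\multimap\alpha_1$ | $u_1\le u$ | $u_{e_1,x}\le1$ |
| $e_1e_2$ | $\alpha_1=\alpha_2\multimap\alpha_e$ | $u_1+u_2\le u$ | |
| $\langle e_1,e_2\rangle$ | $\alpha_e=\alpha_1\mathbin{\&}\alpha_2$ | $u_1\le u$, $\ u_2\le u$ | |
| $!e_1$ | $\alpha_e=\ !_s\alpha_1$ | $su_1\le u$ | |
| $\mathsf{let}\ !x=e_1\ \mathsf{in}\ e_2$ | $\alpha_1=\ !_s\alpha_x$, $\ \alpha_e=\alpha_2$ | $ru_1+u_2\le u$ | $u_{e_2,x}\le rs$ |
| $\mathsf{let}\ (x,y)=e_1\ \mathsf{in}\ e_2$ | $\alpha_1=\alpha_x\otimes\alpha_y$, $\ \alpha_e=\alpha_2$ | $ru_1+u_2\le u$ | $u_{e_2,x}\le r$, $\ u_{e_2,y}\le r$ |
| $\mathsf{case}(e_1,x.e_2,y.e_3)$ | $\alpha_1=\alpha_x+\alpha_y$, $\ \alpha_e=\alpha_2=\alpha_3$ | $ru_1+u_2\le u$, $\ ru_1+u_3\le u$ | $u_{e_2,x}\le r$, $\ u_{e_3,y}\le r$ |

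For each occurrence $e$ of a constant, we equate $\alpha_e$ with a fresh copy of its scheme and add the conditions of that copy. We do the same for the whole term and the target.

**Lemma 3.1.** *Every typing of $I$ yields a solution of these equations and conditions, and conversely, with the same value of $\rho$.*

*Proof.* In a typing, each occurrence $e$ is introduced by exactly one rule other than Weak, with conclusion $\Gamma_e\vdash e:\tau_e$. Every free variable $z$ of $e$ is declared in $\Gamma_e$, with the type it has at its binder. Let $\alpha_e$ be $\tau_e$, let $\alpha_x$ be the type of $x$ at its binder, and let $u_{e,z}$ be the grade of $z$ in $\Gamma_e$. Read $r$, $s$ and the scheme instances off the rule.

The premise for $e_i$ follows from $\Gamma_{e_i}\vdash e_i:\tau_{e_i}$ by weakenings, which keep types and can only increase grades. So the row of the table for $e$ is satisfied.

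Conversely, given a solution, let $\Gamma_e$ consist of the declarations $z:_{u_{e,z}}\alpha_z$ for $z$ free in $e$. We derive $\Gamma_e\vdash e:\alpha_e$ by induction on $e$.

By the last column, the judgements for the subterms can be weakened so that each bound variable has the grade required by the rule. For &I and +E, we also weaken the two branches to the pointwise maximum of their contexts on the remaining variables. By the type equations the rule now applies. By the third column the context of its conclusion is at most $\Gamma_e$, so one more weakening gives the claim. ∎

The type equations form a first-order unification problem with two sorts, in which the only expressions of sort grade are parameters. If unification fails, then $I$ has no typing.

Otherwise the most general unifier identifies certain parameters. An assignment of grades extends to a solution of the equations exactly when it respects these identifications, since the type variables left free can be taken to be $\mathbb R$. We record each identification by two inequalities $r\le r'$ and $r'\le r$. Let $\mathsf{Const}(I)$ be the set of all conditions obtained in this way. We have proved:

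**Theorem 3.2.** *In polynomial time one can either refute the typability of $I$, or compute a set $\mathsf{Const}(I)$ of conditions whose solutions give the typings of $I$ in the sense of Lemma 3.1. All coefficients that are not copied from schemes equal 1.*

We present a typing by the unifier, kept as a graph, together with a solution of $\mathsf{Const}(I)$. Types are thus never unfolded, and running times are polynomial in the size of the untyped term.

## 4. Solving the constraints

We first decide which parameters are infinite, and then treat the finite ones.

### 4.1. Infinite grades

An inequality such as $u\le rs$ can be satisfied by making either $r$ or $s$ infinite. This choice needs no search, because finiteness propagates by Horn clauses.

Let $F$ be the least set of parameters with the following two properties:

- $F$ contains $r$ whenever $r<\infty$ is a condition.
- For every condition $\sum_jc_jm_j\le m_0$, if all parameters of $m_0$ are in $F$, then so are all parameters of the $m_j$.

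This set is computable in polynomial time and does not depend on the coefficients.

Keep the inequalities whose right side has all its parameters in $F$, and divide each by its right side. Writing $x_1,\dots,x_n$ for the parameters in $F$, we obtain a system

$$P(I):\qquad \sum_{j\in J_i}c_j\,x^{a_j}\le1\quad(i=1,\dots,m),\qquad x\in\mathbb R_{>0}^n .$$

Here $a_j\in\mathbb Z^n$, and the index sets $J_i$ are disjoint and nonempty. We do not merge equal monomials.

**Lemma 4.1.** *If some $r\in F$ is subject to $r=\infty$, then $\mathsf{Const}(I)$ has no solution. Otherwise the solutions of $P(I)$ are exactly the restrictions to $F$ of the solutions of $\mathsf{Const}(I)$.*

*Proof.* All grades are positive. So if the right side of an inequality is finite, then every parameter on its left side is finite. By induction on the construction of $F$, every solution is finite on $F$. This proves the first claim, and shows that restrictions of solutions satisfy $P(I)$.

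Conversely, extend a solution of $P(I)$ by giving the value $\infty$ to every parameter outside $F$. Each discarded inequality then has right side $\infty$. The conditions $r<\infty$ and $r=\infty$ hold as well. ∎

From now on we assume that neither unification nor Lemma 4.1 has rejected the input.

### 4.2. Finite grades

We divide the indices $j\in J_i$ into three classes:

- $j$ is *contracting* if $c_j<1$;
- $j$ is *neutral* if $c_j=1$ and $J_i=\{j\}$, in which case we also call inequality $i$ neutral;
- $j$ is *strict* otherwise.

Consider the following linear system in $d\in\mathbb R^n$, which places no condition on contracting indices:

$$L(I):\qquad \langle a_j,d\rangle\le0\quad(j\text{ neutral}),\qquad \langle a_j,d\rangle\le-1\quad(j\text{ strict}).$$

**Lemma 4.2.** *If $P(I)$ has a solution, then so does $L(I)$. If $I$ is expansive, the converse holds, and $P(I)$ then has a solution in integer powers of 2.*

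*Proof.* Let $x$ solve $P(I)$ and put $y=\ln x$ coordinatewise. For neutral $j$ we have $\langle a_j,y\rangle\le0$.

For strict $j$, either $c_j>1$, or $c_j=1$ and the inequality has another summand, which is positive. In both cases $x^{a_j}<1$, that is, $\langle a_j,y\rangle<0$. A large positive multiple of $y$ therefore solves $L(I)$.

For the converse, take a rational solution of $L(I)$. Multiplying it by a common denominator gives an integer solution $d$. Choose an integer $t\ge0$ such that $2^t\ge\sum_{j\in J_i}c_j$ for all $i$, and let $x=2^{td}$ coordinatewise.

The neutral inequalities hold. In every other inequality all indices are strict, because $I$ is expansive. Its left side is thus at most $2^{-t}\sum_{j\in J_i}c_j\le1$. ∎

Theorem 3.2 and Lemmas 4.1 and 4.2 together give:

**Theorem 4.3.** *Typability of expansive inputs is decidable in polynomial time. If a typing exists, one can compute in polynomial time a typing in which every parameter is $\infty$ or a power of 2, given by its exponent.*

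Adding $1\le r$ for every parameter preserves expansiveness and makes all the exponents nonnegative. So the theorem also holds when grades are restricted to positive integers and $\infty$.

**Example 4.4.** Consider three systems in one finite parameter $r$.

- The system $1\le r$, $\ rr\le r$ has only the solution $r=1$. Both inequalities are neutral, and $L$ is solvable.
- The inequality $1+r\le r$ has a strict index with $a_j=0$. So $L$ contains $0\le-1$ and has no solution.
- The inequality $\frac12+\frac12rr\le r$ has only the solution $r=1$, and it has none once either coefficient is increased. The system $L$ is empty and cannot detect this.

## 5. Optimal typings

The typing of Theorem 4.3 may be far from optimal, and that theorem does not cover contracting coefficients. We now deal with both points.

Fix a rational $\varepsilon\in(0,1]$. Write $P=P(I)$ and $P^\varepsilon=P(I^\varepsilon)$, and always classify indices according to $P$. If $L(I)$ has no solution, then $I$ and $I^\varepsilon$ have no typing. Otherwise compute a rational solution $d$ of $L(I)$ and put

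$$M=\max\bigl(1,\ |d_\rho|,\ \max_j|\langle a_j,d\rangle|\bigr),\qquad \eta=\frac{\varepsilon}{4M}.$$

The number $\eta$ has polynomial bit size.

### 5.1. Making room

**Lemma 5.1.** *For every solution $x$ of $P^\varepsilon$, the point $y=\ln x+\eta d$ satisfies:*

1. *$\langle a_j,y\rangle\le0$ for every neutral $j$;*
2. *$\sum_{j\in J_i}c_j\exp\langle a_j,y\rangle\le\exp(-\eta)$ for every non-neutral inequality $i$;*
3. *$y_\rho\le\ln x_\rho+\varepsilon/4$.*

*Proof.* Items 1 and 3 follow from the choice of $d$ and $\eta$.

For item 2, we have $\exp\langle a_j,y\rangle=x^{a_j}\exp(\eta\langle a_j,d\rangle)$. If $j$ is strict, the last factor is at most $\exp(-\eta)$. If $j$ is contracting, it is at most $\exp(\eta M)$. Since $\eta(M+1)\le\varepsilon/2\le\ln(1+\varepsilon)$, this is at most $(1+\varepsilon)\exp(-\eta)$.

So each summand is at most $\exp(-\eta)$ times the corresponding summand of $P^\varepsilon$ at $x$. The latter summands add up to at most 1. ∎

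The margin $\eta$ does not depend on $x$, whose coordinates may be arbitrarily large or small.

### 5.2. Linear constraints for the exponential

**Lemma 5.2.** *For each $p\ge1$ one can construct, in time polynomial in $p$, a rational linear system $E_p(t,z)$ with auxiliary unknowns such that:*

1. *every solution satisfies $z\ge\exp t$;*
2. *for every $t\le0$ there is a solution with $z\le\exp t+2^{1-p}$.*

*Proof.* Put $K=2^p$ and $\gamma=4^{-p-1}$.

*Squaring.* Let $Q(v,w)$ be the following system, with auxiliary unknowns $g_0,\dots,g_p$:

$$g_0=v,\qquad 0\le g_i\le\min(2g_{i-1},\,2-2g_{i-1})\quad(1\le i\le p),\qquad w\ge v-\sum_{i=1}^p4^{-i}g_i .$$

It forces all the $g_i$, including $v$, to lie in $[0,1]$.

Let $H(g)=g(1-g)$ and $T(g)=\min(2g,2-2g)$. A direct computation gives $4H(g)=T(g)+H(T(g))$. The function $g\mapsto g+H(g)$ is increasing on $[0,1]$. Hence $4H(g_{i-1})\ge g_i+H(g_i)$, with equality if $g_i=T(g_{i-1})$. Summing these inequalities, we get

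$$v-\sum_{i=1}^p4^{-i}g_i\ \ge\ v-H(v)+4^{-p}H(g_p)\ =\ v^2+4^{-p}H(g_p),$$

with equality when $g_i=T(g_{i-1})$ for all $i$. Now $0\le H\le\frac14$ on $[0,1]$. So $Q(v,w)$ implies $w\ge v^2$. Conversely, for $v\in[0,1]$ the system is solvable with $w=v^2+\gamma$, and also with $w=1$.

*Powers.* For $t\le0$ let $\beta=\max(0,1+t/K)$. We claim that

$$0\le\exp t-\beta^K\le1/K. \qquad (\ast)$$

The left inequality follows from $1+t/K\le\exp(t/K)$. For $t\le-K$, the right one follows from $\exp(-K)\le1/K$. For $t>-K$ we have

$$\exp(-t)\,\beta^K\ge(1-t^2/K^2)^K\ge1-t^2/K,$$

so $\exp t-\beta^K\le t^2\exp(t)/K\le1/K$. This proves $(\ast)$.

*The system.* Let $E_p(t,z)$ consist of

$$v_0\ge1+t/K,\qquad Q(v_{i-1},v_i)\quad(1\le i\le p),\qquad z\ge v_p+1/K,$$

with separate auxiliary unknowns in each copy of $Q$.

In any solution $v_0\in[0,1]$, so $t\le0$ and $v_0\ge\beta$. Then $v_p\ge\beta^K$, and $(\ast)$ gives item 1.

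For item 2, take $v_0=\beta$ and $v_i=\min(1,v_{i-1}^2+\gamma)$. The errors $\delta_i=v_i-\beta^{2^i}$ are nonnegative and satisfy $\delta_0=0$ and $\delta_i\le2\delta_{i-1}+\gamma$. So $\delta_p\le K\gamma\le1/K$. By $(\ast)$, the value $z=v_p+1/K$ is at most $\exp t+2/K$. ∎

### 5.3. The algorithm

Let $N$ be the total number of summands in $P$. Choose the least $p\ge1$ with $N2^{1-p}\le\eta/4$. For each non-neutral $j$, compute a rational $b_j$ with $\ln c_j\le b_j\le\ln c_j+\eta/2$. This takes polynomial time.

Let $\Lambda$ be the linear program that minimizes $y_\rho$ subject to:

$$\begin{array}{ll}
\langle a_j,y\rangle\le0 & \text{for neutral } j,\\
E_p(\langle a_j,y\rangle+b_j,\ z_j) & \text{for non-neutral } j,\\
\sum_{j\in J_i}z_j\le1 & \text{for non-neutral inequalities } i.
\end{array}$$

**Theorem 5.3.** *Given $I$ and $\varepsilon$, one can produce one of the following, in time polynomial in their bit sizes:*

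- *(a) a correct report that $I^\varepsilon$ has no typing;*
- *(b) a typing of $I$ in which $\rho\le(1+\varepsilon)\,\mathrm{opt}(I^\varepsilon)$;*
- *(c) a typing of $I$, and a correct report that $\mathrm{opt}(I)=0$.*

*Finite parameters are given in the form $\exp q$ with $q$ rational.*

*Proof.* The tests made so far do not distinguish $I$ from $I^\varepsilon$, except for $L(I)$, whose failure also refutes $I^\varepsilon$. So if one of them fails we answer (a). Otherwise we solve $\Lambda$, which has polynomial size.

*Feasible points give typings.* Take a feasible point and let $x=\exp y$. The neutral inequalities of $P$ hold. By Lemma 5.2(1), we have $z_j\ge c_jx^{a_j}$ for every non-neutral $j$, so the other inequalities hold too. By Lemma 4.1 and Theorem 3.2, $x$ gives a typing of $I$.

*Typings of $I^\varepsilon$ give feasible points.* Let $x$ solve $P^\varepsilon$, and take $y$ as in Lemma 5.1. Put $t_j=\langle a_j,y\rangle+b_j$. For every non-neutral inequality $i$ we have

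$$\sum_{j\in J_i}\exp t_j\le\exp(-\eta/2)\le1-\eta/4 .$$

In particular each $t_j$ is negative. Lemma 5.2(2) supplies values $z_j$ with

$$\sum_{j\in J_i}z_j\le1-\eta/4+N2^{1-p}\le1 .$$

So $\Lambda$ has a feasible point with $y_\rho\le\ln x_\rho+\varepsilon/4$.

If $\Lambda$ is infeasible, the second claim justifies (a). If it is unbounded, the first claim justifies (c). Otherwise a rational optimal point gives a typing of $I$ with $\rho\le\exp(\varepsilon/4)\,x_\rho$ for every solution $x$ of $P^\varepsilon$. Since $\exp(\varepsilon/4)\le1+\varepsilon$, this is (b). ∎

For expansive inputs $I^\varepsilon=I$. The algorithm then decides typability exactly and finds the optimal sensitivity up to the factor $1+\varepsilon$. In every case the returned typing is valid for the original input, with no rounding error.

## 6. Typing with a prescribed bound

We now show that an exact algorithm for contracting coefficients would have to solve arbitrary geometric programs.

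The problem **GP** asks whether a finite system of inequalities $\sum_jc_jx^{a_j}\le1$ has a positive real solution. The positive rational coefficients and the integer exponents are given in binary.

Call a system *unit* if it consists of inequalities $m_1+\dots+m_l\le1$, where each $m_j$ is a word over the letters $x_i$ and $x_i^{-1}$ $(0\le i\le n)$, read as a product.

**Lemma 6.1.** *From a unit system $S$ one can construct in polynomial time a closed term $e_S$, whose only constants are $0$ and $+$, with the following property. For every finite grade $\rho$, we have $\vdash e_S:\ !_\rho\mathbb R\multimap\mathbb R$ if and only if $S$ has a positive real solution with $x_0\le\rho$.*

*Proof.* We may assume that $S$ contains the trivial inequality $x_ix_i^{-1}\le1$ for each $i$. Take term variables $f_i$ and $g_i$, and define for a term $A$:

$$x_i[A]=f_i\,(!A),\qquad x_i^{-1}[A]=\mathsf{let}\ !v=g_i\,A\ \mathsf{in}\ v .$$

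For a word $m$, let $m[A]$ be the result of applying its letters to $A$ from right to left. For an inequality $C$ of $S$ with words $m_1,\dots,m_l$, put

$$B_C=(\lambda y.\ m_1[y]+\dots+m_l[y])\ 0 .$$

Up to renaming of bound variables, the term $e_S$ is

$$\begin{aligned}
\lambda z.\ &\mathsf{let}\ !w=z\ \mathsf{in}\\
&\mathsf{let}\ !f_i=\ !(\lambda v.0)\ \mathsf{in}\ \ \mathsf{let}\ !g_i=\ !(\lambda v.\,!0)\ \mathsf{in}\qquad(i=0,\dots,n)\\
&x_0[w]+\sum_if_i(g_i\,0)+\sum_{C\in S}B_C .
\end{aligned}$$

Suppose that $e_S$ has the stated type. The definitions of $f_i$ and $g_i$, together with the summand $f_i(g_i\,0)$, force

$$f_i:\ !_{x_i}\mathbb R\multimap\mathbb R,\qquad g_i:\mathbb R\multimap\ !_{x_i}\mathbb R$$

for a common grade $x_i\in(0,\infty]$.

Inside $B_C$, write $u(A)$ for the grade of $y$ at the subterm $A$. The constraints of Section 3 give:

- $u(y)\ge1$;
- $u(x_i[A])\ge x_i\,u(A)$;
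- $u(x_i^{-1}[A])\ge r\,u(A)$ for some grade $r$ with $rx_i\ge1$;
- $\sum_ju(m_j[y])\le1$, because $y$ is bound by $\lambda$.

If $x_i=\infty$, then $u(x_i[x_i^{-1}[y]])=\infty$, which contradicts the last item. So all the $x_i$ are finite. It follows that $u(m[y])$ is at least the value of $m$, and so $x$ solves $S$.

Finally, $z$ is bound by $\lambda$, so the factor $r$ of the outermost $\mathsf{let}$ is at most 1. The variable $w$ has grade at least $x_0$ and at most $r\rho$. Hence $x_0\le\rho$.

Conversely, take a solution with $x_0\le\rho$, and give $f_i$ and $g_i$ the types above. Give grade $\infty$ to the boxes around their closed definitions, so that they can be used without restriction. Take $r=1/x_i$ in each $x_i^{-1}[A]$, and $r=1$ in every other $\mathsf{let}$. Then $y$ has grade exactly $m(x)$ in $m[y]$, and $w$ has grade $x_0$. Weakening completes the derivation. ∎

**Theorem 6.2.** *The following problems are equivalent under polynomial time many-one reductions:*

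1. *GP;*
2. *deciding whether an input of Problem 2.1 has a typing;*
3. *deciding whether $\vdash e:\ !_2\mathbb R\multimap\mathbb R$, for a closed term $e$ whose only constants are $0$ and $+$.*

*Proof.* Problem 3 is a special case of problem 2. Problem 2 reduces to GP by Theorem 3.2 and Lemma 4.1. By Lemma 6.1, it remains to turn a GP system into a unit system that has a solution with $x_0\le2$ exactly when the original system is solvable. Here $x_0$ is a new variable.

To remove binary exponents, introduce variables for the successive squares of each $x_i$. An equation $x'=x^2$ is expressed by $xx\,x'^{-1}\le1$ and $x'x^{-1}x^{-1}\le1$. Each monomial then becomes a word of polynomial length.

To remove a coefficient $c=a/b$, with $a$ and $b$ positive integers, replace it by a new variable $\xi$. Let $h$ be least with $2^h>\max(a,b)$. The condition $\xi\ge c$ is equivalent to

$$a2^{-h}\,\xi^{-1}+(2^h-b)2^{-h}\le1 .$$

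Both numbers $a2^{-h}$ and $(2^h-b)2^{-h}$ are sums of distinct powers $2^{-i}$ with $1\le i\le h$. Expand them, replace each $2^{-i}$ by the word $(x_0^{-1})^i$, and add the resulting unit inequality to the system.

If $x_0\le2$, then $x_0^{-i}\ge2^{-i}$, so this inequality implies $\xi\ge c$. A solution of the unit system with $x_0\le2$ therefore solves the original system. Conversely, a solution of the original system extends by taking $x_0=2$ and $\xi=c$. ∎

**Corollary 6.3.** *Deciding $\sum_{i=1}^n\sqrt{a_i}\le b$, for positive integers in binary, reduces in polynomial time to type checking in Fuzz.*

*Proof.* Use the system consisting of $a_ix_i^{-2}\le1$ for each $i$, and $\sum_ix_i/b\le1$. ∎

**Remark 6.4.** Lemma 6.1 also explains the form of the output in Theorem 5.3. The unit system expressing $1+1\le x_1$ and $x_1\le x_0^2$ gives a term of optimal sensitivity $\sqrt2$. A chain of $n$ squarings starting from 2 gives a term of optimal sensitivity $2^{2^n}$. So optimal grades can be irrational, and they can be too large to write in binary.

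## 7. Discussion and further work

Theorem 6.2 identifies the exact problem with GP, but it does not decide whether GP has a polynomial time algorithm. By Corollary 6.3, such an algorithm would also solve the sum of square roots problem [GGJ76], for which we know of none.

Two features of the calculus matter for our proofs. First, as in [RP10], the constructs $!e$ and $\mathsf{let}\ !x$ are written in the term. We infer their grades and all the types, but not their positions. Second, grades are positive, and an unused variable is simply absent from the context. Some variants admit the grade 0, with different conventions for $0\cdot\infty$ [AGHKC17, wABG23]. Lemma 4.1 would have to be revisited for them.

Sections 4 and 5 use nothing about Fuzz except the shape of its conditions. They apply to any graded system whose typing constraints bound a sum of monomials by a monomial. The inequality $r^p+s^p\le t^p$ has this shape, which makes the $L^p$ systems [wABG23, SB24] natural candidates. We have not carried out this extension, nor implemented the algorithms.

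## 8. Conclusion

Although the typing constraints of Fuzz are non-linear, inference does not need a general solver for real arithmetic. Unification, Horn propagation and one linear program decide typability for expansive inputs. A second linear program yields valid typings that are optimal to any chosen accuracy. What remains is the exact comparison with a numerical bound, and this is as hard as geometric programming and no harder.
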